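\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\FICE}{\mathrm{FICE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{\bf Sharp identification of causal effects on non-terminal event time under order preservation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effect of an antibiotic on later resistant infection is hard to quantify when the antibiotic also affects survival. The feasible-infection causal effect (FICE) of Zehavi, Obolski, Chowers and Nevo compares infection risks among patients who would not die infection-free under either treatment. The bounds available for it under order-preservation (ORP) assumptions are not sharp. We show that all ORP-type assumptions are lower bounds on the cross-world distribution function of a single ordered outcome. For any countable family of such lower bounds, and with arbitrary covariates, we derive the sharp FICE bounds in closed form. This covers ORP-type assumptions imposed at several horizons or at all horizons, exactly or approximately, as well as positive dependence. We then determine the identified set of the entire FICE curve, and show when the pointwise bounds can be attained simultaneously. Finally, we prove that a formula of the same shape holds under every exclusion of patient types, but not under every cross-world restriction. We illustrate the results with published event counts from a hospital cohort.
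\end{abstract}

\section{Introduction}

A broad-spectrum antibiotic may save a patient's life and also raise that patient's risk of a later resistant infection. Death prevents a later infection, whereas infection does not prevent death, so the two event times form semi-competing risks data. A crude difference in infection rates may then reflect nothing more than a difference in mortality.

Principal stratification \citep{FR} addresses this difficulty by comparing treatments within a subpopulation defined by the potential outcomes. \citet{NG} studied the always-infected under an order-preservation (ORP) assumption. \citet{ZOCN} introduced the larger stratum of infected-or-survivors ($ios$), and called the effect in this stratum the feasible-infection causal effect (FICE). Their Propositions 1 and 2 bound the FICE at each time $t$ under two assumptions, termed ios-ORP and weak-ORP.

These bounds are valid, but they lose information in three places. The covariates are averaged out before the bounding step. The assumptions are not used to bound the number of $ios$ patients infected under the active treatment. Lastly, the numerator and the denominator of the FICE are bounded separately. General optimization methods, reviewed in Section~\ref{sec:existing}, can recover this information for one scalar estimand at a time. When the stratum proportion is unidentified, they give the bound implicitly, as the root of an equation.

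We solve the identification problem explicitly, for the whole curve and for a much larger class of assumptions. The class consists of arbitrary lower bounds on the joint distribution function of one ordered outcome under the two treatments. Proposition~\ref{prop:bounds} gives the sharp bounds as ratios of expectations of explicit functions. Proposition~\ref{prop:curve} gives necessary and sufficient inequalities for a pair of outcome distributions in the stratum to be compatible with the data. Proposition~\ref{prop:attain} determines when a bounding curve is itself a possible FICE curve. None of these results requires discrete covariates, continuous event times or a positive lower bound on the stratum proportion. Proposition~\ref{prop:other} extends the ratio formula to assumptions outside the class, including monotonicity of survival.

Section~\ref{sec:setup} sets out the estimands, earlier results and our assumption. Section~\ref{sec:ident} contains the identification results. Section~\ref{sec:est} considers plug-in estimation, Section~\ref{sec:app} gives a numerical illustration, and Section~\ref{sec:disc} concludes. The propositions are proved in the Appendix.

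\section{Setup and causal estimands}\label{sec:setup}

\subsection{Notations}

Let $A\in\{0,1\}$ be the treatment and $\bX\in\mathbb R^d$ the covariates. Let $T_1(a)>0$ and $T_2(a)>0$ be the potential times to infection and death. Follow-up ends at time $1$ (one year). We put $T_1(a)=\infty$ if no infection occurs by then, and otherwise $T_1(a)\le T_2(a)$. Throughout we assume consistency, conditional exchangeability $A\indep\{T_1(a),T_2(a)\}\mid\bX$ for $a=0,1$, and $0<\Pr(A=1\mid \bX)<1$. We observe $\bX$, $A$ and the times of all events up to time $1$.

Fix a horizon $r\in(0,1]$. The $ios$ stratum consists of the patients with $T_1(a)\le r$ or $T_2(a)>r$, for both $a=0$ and $a=1$. Its proportion is $\pi_{ios}$, and when $\pi_{ios}>0$,
\[
\FICE(t)=\Pr[T_1(1)\le t\mid ios]-\Pr[T_1(0)\le t\mid ios],\qquad 0\le t\le r .
\]
The case $r=1$ is the main estimand of \citet{ZOCN}, and general $r$ is their time-varying version.

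We summarize the first event by
\[
Z(a)=\begin{cases}
T_1(a), & T_1(a)\le 1,\\
2, & T_1(a)=\infty,\ T_2(a)>1,\\
4-T_2(a), & T_1(a)=\infty,\ T_2(a)\le 1 .
\end{cases}
\]
This scale runs from early infection, through late infection and infection-free survival, to late and then early infection-free death. A \emph{lower set} is a subset of $[0,4]$ of the form $[0,z)$ or $[0,z]$. Let $G_h=[0,4-h)$ and $G=G_r$. Then $T_1(a)\le t$ means $Z(a)\in[0,t]$, and $ios=\{Z(0)\in G,\ Z(1)\in G\}$.

With $Z=Z(A)$, the following functions of $\bX$ are identified:
\[
\mu_a(B)=\Pr(Z\in B\mid A=a,\bX),\qquad F_a(t)=\mu_a([0,t]),\qquad \Psi_a(h)=\mu_a(G_h).
\]
The measure $\mu_a$ is the conditional law of $Z(a)$ given $\bX$. We write $\Psi_a=\Psi_a(r)$, and $F_a=F_a(t)$ when $t$ is fixed. A bar denotes expectation over $\bX$, and $y_+=\max(y,0)$.

\subsection{Existing approaches and bounds}\label{sec:existing}

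At a horizon $h\in(0,1]$, the three ORP-type assumptions of \citet{NG} and \citet{ZOCN} can be written as follows.
\begin{equation}\label{eq:three}
\begin{array}{lll}
\text{ORP:} & Z(0)\in[0,h] &\Longrightarrow\ Z(1)\in[0,h],\\
\text{ios-ORP:} & Z(0)\in G_h &\Longrightarrow\ Z(1)\in G_h,\\
\text{weak-ORP:} & Z(0)\in[0,h] &\Longrightarrow\ Z(1)\in G_h .
\end{array}
\end{equation}
When no horizon is named we mean $h=1$. For $r=1$ and under ios-ORP, \citet{ZOCN} proved that
\begin{equation}\label{eq:old}
\frac{(\bar F_1+\bar\Psi_0-1)_+-\bar F_0}{\bar\Psi_0}\le \FICE(t)\le\frac{\min(\bar F_1,\bar\Psi_0)-\bar F_0}{\bar\Psi_0}.
\end{equation}
Under weak-ORP they divide the same two numerators by separately derived bounds on $\pi_{ios}$.

At a fixed $t$, the FICE is a survivor average causal effect in which $Z(a)\in G$ plays the role of survival, and ios-ORP at horizon $r$ plays the role of monotonicity. Under this assumption alone, sharp bounds therefore follow from trimming \citep{ZR,Imai,Lee} and its covariate-adjusted versions \citep{LH,Sem}.

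The problem is harder when the stratum proportion is unidentified. \citet{JLS} treat such ratios by conditional optimal transport and inversion over candidate effects. The work closest to ours is \citet{SKK}. They characterize each sharp endpoint, for sample selection without monotonicity and for general restrictions on response types, as the root of a scalar moment equation. They also construct efficient estimators. Our contribution relative to that work is an explicit solution for the FICE, under possibly infinitely many restrictions on the event times, together with the joint identified set over $t$.

\subsection{A generalized order-preservation assumption}

Every set in \eqref{eq:three} is a lower set. This suggests the following assumption.

\begin{assumption}[Generalized order preservation, g-ORP]\label{ass:g}
For a countable family of lower sets $V_{0k},V_{1k}$ and known or identified functions $c_k=c_k(\bX)\in[0,1]$,
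\[
\Pr\{Z(0)\in V_{0k},\ Z(1)\in V_{1k}\mid\bX\}\ge c_k\quad\text{almost surely, for every }k .
\]
\end{assumption}

We always include the two vacuous triples $(V_{0k},V_{1k},c_k)=(\emptyset,\emptyset,0)$ and $([0,4],[0,4],1)$. Assumption~\ref{ass:g} contains the following cases and all their combinations.
\begin{itemize}
\item \emph{Implications.} Taking $c_k=\mu_0(V_{0k})$ states that $Z(0)\in V_{0k}$ implies $Z(1)\in V_{1k}$. For instance, ios-ORP may be imposed for the first month and only weak-ORP for the year. Imposing a line of \eqref{eq:three} at all rational horizons imposes it at all horizons.
\item \emph{Approximate implications.} Taking $c_k=\{\mu_0(V_{0k})-\varepsilon_k(\bX)\}_+$ allows a proportion $\varepsilon_k(\bX)$ of patients to violate the implication.
\item \emph{Dependence.} Taking $c_k=\mu_0(V_{0k})\mu_1(V_{1k})$ over all lower sets with rational endpoints gives conditional positive quadrant dependence (PQD). Any other copula can replace the product. See \citet{MR} for positive dependence assumptions with ordinal potential outcomes.
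\end{itemize}

A law of the potential outcomes, treatment and covariates is \emph{admissible} if it satisfies the stated assumptions and reproduces the observed distribution. The \emph{identified set} of an estimand is the set of its values over the admissible laws for which it is defined. By Lemma~\ref{lem:reduce}, an admissible law exists if and only if
\begin{equation}\label{eq:compat}
c_k\le\min\{\mu_0(V_{0k}),\mu_1(V_{1k})\}\quad\text{almost surely, for every }k .
\end{equation}
Thus \eqref{eq:compat} exhausts the testable implications of g-ORP.

\section{Identification of the FICE}\label{sec:ident}

In Sections~\ref{sec:point} and~\ref{sec:curve} we assume g-ORP and \eqref{eq:compat}. We also assume $E\min(\Psi_0,\Psi_1)>0$, since otherwise $\pi_{ios}=0$ under every law. For Borel $B\subset G$, define
\begin{equation}\label{eq:defs}
\begin{aligned}
\gamma_k&=c_k-\mu_0(V_{0k}\setminus G)-\mu_1(V_{1k}\setminus G),\qquad
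\pi_L=\sup_k\gamma_k,\qquad \pi_U=\min(\Psi_0,\Psi_1),\\
w_a(B)&=\sup_k\big\{\gamma_k-\mu_a\big((V_{ak}\cap G)\setminus B\big)\big\},\qquad
q_a(B)=w_a(B)+\mu_a(G\setminus B).
\end{aligned}
\end{equation}
Here $w_a(B)$ is a lower bound on $\Pr\{Z(a)\in B,\ ios\mid\bX\}$. It has the form of the improved Fr\'echet bounds of \citet{Nelsen} and \citet{Tankov}.

\subsection{Sharp bounds under ORP-type assumptions}\label{sec:point}

Fix $t\le r$ and write $w_a=w_a([0,t])$ and $q_a=q_a([0,t])=w_a+\Psi_a-F_a$. For $a=0,1$, let
\begin{align*}
n_a&=\min(F_a,q_{1-a})-w_{1-a}, & p_a^-&=\max\{\pi_L,\min(F_a,q_{1-a})\},\\
m_a&=\min(F_a,\Psi_{1-a}), & p_a^+&=\min\{\pi_U,\max(F_a,q_{1-a})\}.
\end{align*}
Given $\bX$, $n_a$ is the largest possible excess of infections under treatment $a$ that the stratum can contribute. The interval $[p_a^-,p_a^+]$ consists of the stratum proportions at which this excess is reached.

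\begin{proposition}\label{prop:bounds}
\textup{(i)} The identified set of $\FICE(t)$ is $[\mathcal L(t),\mathcal U(t)]=[-b_0,b_1]$, where
\begin{equation}\label{eq:main}
b_a=\begin{cases}\bar n_a/\bar p_a^-, & \bar n_a>0,\\ \bar n_a/\bar p_a^+, & \bar n_a\le0,\end{cases}
\end{equation}
and $0/0$ is read as $-1$.

\textup{(ii)} The identified set of $\pi_{ios}$ is $[\bar\pi_L,\bar\pi_U]$. Among admissible laws with $\pi_{ios}=s>0$, the values of $\FICE(t)$ form the interval
\[
\left[-\frac{\bar n_0-\dist(s,[\bar p_0^-,\bar p_0^+])}{s},\ \frac{\bar n_1-\dist(s,[\bar p_1^-,\bar p_1^+])}{s}\right].
\]

\textup{(iii)} If $\bar w_0>0$, the identified set of the risk ratio $\Pr[T_1(1)\le t\mid ios]/\Pr[T_1(0)\le t\mid ios]$ is the closed interval with lower and upper endpoints
\[
\begin{cases}\bar w_1/(\bar w_1+\bar n_0), & \bar n_0\ge0,\\ 1-\bar n_0/\bar m_0, & \bar n_0<0,\end{cases}
\qquad\text{and}\qquad
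\begin{cases}1+\bar n_1/\bar w_0, & \bar n_1\ge0,\\ \bar m_1/(\bar m_1-\bar n_1), & \bar n_1<0 .\end{cases}
\]
\end{proposition}

However many restrictions are imposed, they enter only through $\pi_L$, $w_0$ and $w_1$. Table~\ref{tab:w} evaluates \eqref{eq:defs} in the main cases. Part (ii) also gives the sharp bounds when only a population-level restriction on $\pi_{ios}$ is added.

\begin{table}[ht]
\centering\small
\caption{Inputs to Proposition~\ref{prop:bounds} for $r=1$, with $f_a=F_a(1)$ and $\Delta=\Psi_1-\Psi_0$. In each column, take the maximum of zero, the first row, and the rows of all assumptions imposed.}\label{tab:w}
\medskip
\begin{tabular}{l|ccc}
Assumption & $\pi_L$ & $w_0$ & $w_1$\\ \hline
None & $\Psi_0+\Psi_1-1$ & $F_0+\Psi_1-1$ & $F_1+\Psi_0-1$\\
weak-ORP & $f_0$ & $F_0$ & $F_1-\Psi_1+f_0$\\
ORP & $f_0$ & $F_0$ & $F_1-f_1+f_0$\\
ORP, all horizons & $f_0$ & $F_0$ & $F_1-\inf_{t\le h\le1}\{F_1(h)-F_0(h)\}$\\
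ios-ORP & $\Psi_0$ & $F_0$ & $F_1-\Delta$\\
ios-ORP, horizon $h$ & $\Psi_0+\Psi_1-\Psi_1(h)$ & $F_0+\Psi_1-\Psi_1(h)$ & $F_1+\Psi_0-\Psi_1(h)$\\
ios-ORP up to $\varepsilon$ & $\Psi_0-\varepsilon$ & $F_0-\varepsilon$ & $F_1-\Delta-\varepsilon$\\
PQD & $\Psi_0\Psi_1$ & $F_0\Psi_1$ & $F_1\Psi_0$
\end{tabular}
\end{table}

Under weak-ORP, for example, the sharp bounds are
\[
\mathcal L(t)=\frac{(\bar w_1-\bar F_0)_+}{E\min(\Psi_0,q_1)}-\frac{(\bar F_0-\bar w_1)_+}{\bar\pi_L},\qquad
\mathcal U(t)=\frac{(\bar m_1-\bar F_0)_+}{E\max(\pi_L,m_1)}-\frac{(\bar F_0-\bar m_1)_+}{\bar\pi_U},
\]
provided $\bar\pi_L>0$. Under ios-ORP all four denominators equal $\bar\Psi_0$, and we recover the covariate-adjusted trimming bounds. Their width is at most $(\bar\Psi_1-\bar\Psi_0)/\bar\Psi_0$, whereas \eqref{eq:old} can have width $(1-\bar\Psi_0)/\bar\Psi_0$. Being sharp, our intervals always lie within those of \citet{ZOCN}. The gain can determine the sign of the effect.

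\begin{example}
Assume weak-ORP, with $t=r=1$ and two equally likely covariate values. In the first group $\Psi_0=\Psi_1=1$, $F_0=0.05$ and $F_1=0.25$. In the second $\Psi_0=\Psi_1=0.6$ and $F_0=F_1=0$. Proposition 2 of \citet{ZOCN} gives $[-1/24,\,1/6]$. The identified set is $[1/8,\,1/6]$.
\end{example}

\subsection{Identification of the entire curve}\label{sec:curve}

A curve can lie between $\mathcal L$ and $\mathcal U$ and still be incompatible with the data. The next result describes exactly which curves are compatible.

\begin{proposition}\label{prop:curve}
Let $\lambda_0,\lambda_1$ be finite Borel measures on $G$. There is an admissible law with $\lambda_a(B)=\Pr\{Z(a)\in B,\ ios\}$ for all $B$ and $a=0,1$ if and only if $\lambda_0(G)=\lambda_1(G)$ and, for all Borel $B,C\subset G$,
\begin{equation}\label{eq:core}
\lambda_1(C)-\lambda_0(B)\le E\Big[\min\big\{\mu_1(C)-w_0(B),\ \mu_0(G\setminus B)-w_1(G\setminus C)\big\}\Big].
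\end{equation}
Consequently, the identified set of the curve $\FICE(\cdot)$ consists of the functions
\[
t\mapsto\{\lambda_1([0,t])-\lambda_0([0,t])\}/\lambda_0(G)
\]
obtained from such pairs with $\lambda_0(G)>0$.
\end{proposition}

The right side of \eqref{eq:core} is identified. The cross-world coupling and the unknown function $\Pr(ios\mid\bX)$ have both been eliminated. The proposition also determines the identified set of every other contrast of the two infection-time distributions in the stratum, such as quantile or restricted-mean contrasts.

We next ask whether the bounding curves are themselves possible.

\begin{proposition}\label{prop:attain}
\textup{(i)} Let $\mathcal T\subset[0,r]$ be a set of times at which $0<|\mathcal U(t)|<1$. Put $\pi_t=p_1^-(t)$ if $\mathcal U(t)>0$ and $\pi_t=p_1^+(t)$ otherwise. A single admissible law attains $\mathcal U(t)$ for all $t\in\mathcal T$ if and only if $\pi_t=\pi_{t'}$ almost surely for each $t,t'\in\mathcal T$. The same holds for $\mathcal L$, with $-\mathcal L$ and $p_0^\pm$ used to define $\pi_t$.

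\textup{(ii)} Suppose that every restriction is an exact implication, that ios-ORP holds at all horizons, and that $\bar\Psi_0(1)>0$. Then one admissible law attains the upper bound for all $(t,r)$ with $t\le r\le1$, and another attains the lower bound for all such $(t,r)$.
\end{proposition}

\begin{example}
Assume weak-ORP, with $r=1$, no covariates, $\Psi_0=\Psi_1=0.55$, $F_0(t)=0.1t$ and $F_1(t)=0.5t$. The upper bound of \citet{ZOCN} is $4t$, and the sharp one is $\min(4t,0.8)$. On $[0.2,1]$ we have $\pi_t=0.5t$, so no law attains the sharp bound at two times in this range. Consider the loss of restricted mean time to infection, $\int_0^1\FICE(t)\,dt$. By Lemmas~\ref{lem:couple} and~\ref{lem:greedy}, its sharp upper bound is
\[
\max_{0.1\le\pi\le0.55}\ \frac1\pi\int_0^1\{\min(0.5t,\pi)-0.1t\}\,dt=1-2\sqrt{0.05}\approx0.55 .
\]
Integrating the sharp pointwise bound gives $0.72$.
\end{example}

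\subsection{Bounds under other cross-world assumptions}

Monotonicity of survival involves deaths after infection, so it is not a restriction on $Z$. It is natural to ask whether the simple form of \eqref{eq:main} persists under every cross-world restriction. It does not, but it persists under a mild condition.

Let $O(a)=(T_1(a),T_2(a))$ be the one-year history, with times beyond $1$ set to $\infty$. Let $\Omega_1$ be the set of histories with $Z\in G$, and $\Omega_0$ the set of all other histories. In place of g-ORP, assume that $(O(0),O(1))\in R$ almost surely, where the complement of $R$ is a countable union of Borel rectangles. Every closed set $R$ is of this form. Following \citet{Dink}, define
\[
H(\theta)=\max\big[\Pr\{T_1(1)\le t,\ ios\}-\Pr\{T_1(0)\le t,\ ios\}-\theta\pi_{ios}\big],
\]
where the maximum is over admissible laws.

\begin{proposition}\label{prop:other}
Suppose that an admissible law exists, and that at least one of the four blocks $R\cap(\Omega_i\times\Omega_j)$ is a product set, possibly empty. Then $H$ is affine on $[-1,0]$ and on $[0,1]$. If also $\pi_{ios}>0$ for every admissible law, the sharp upper bound on $\FICE(t)$ is
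\begin{equation}\label{eq:H}
\frac{H(0)}{H(0)-H(1)}\quad\text{if }H(0)>0,\qquad\qquad \frac{H(0)}{H(-1)-H(0)}\quad\text{if }H(0)\le0 .
\end{equation}
The lower bound follows by exchanging the treatments. Without the product condition, \eqref{eq:H} can fail.
\end{proposition}

The product condition holds in two broad cases. First, \citet{ZOCN} define 16 patient types by infection and survival status at one year under each treatment. All of $\Omega_0\times\Omega_0$ belongs to one type, so the condition holds for \emph{every} set of excluded types, including the set excluded by monotonicity. Second, let $r=1$ and let $R$ incorporate weak-ORP. The only history that can be the first coordinate of a point of $R\cap(\Omega_1\times\Omega_0)$ is then $(\infty,\infty)$. The condition therefore holds whatever else $R$ requires of the event times.

\section{Estimation}\label{sec:est}

Any fitted illness-death model provides estimates of $\mu_0$ and $\mu_1$, which can be substituted into \eqref{eq:main}. Suppose that the errors in all $c_k$ and in all $\mu_a(V)$, for lower sets $V$, are at most $\eta(\bX)$, and that $7\bar\eta<\bar\pi_L$. If the estimated and true bounds are averaged over the same covariate distribution, then
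\[
\sup_{t\le r}\,|\hat b_a-b_a|\le \frac{13\bar\eta}{\bar\pi_L-7\bar\eta}.
\]
Indeed, the errors in $w_a$ and $\pi_L$ are at most $5\eta$, those in $n_a$ at most $6\eta$, and those in $p_a^\pm$ at most $7\eta$. All denominators are at least $\bar\pi_L-7\bar\eta$. If the estimated and true numerators fall in the same case of \eqref{eq:main}, the claim follows from $|b_a|\le1$. Otherwise their absolute values sum to at most $6\bar\eta$. Hence the plug-in bounds converge uniformly in $t$ as $\bar\eta\to0$, even when there are ties in the minima and maxima.

\section{Application to the antibiotic example}\label{sec:app}

\citet{ZOCN} compared cefuroxime ($A=1$) with amoxicillin-clavulanate ($A=0$) in 4,143 matched pairs. Their Table 1 reports 413 and 288 resistant infections, and 616 and 746 infection-free deaths, respectively. We do not have the patient-level records. Table~\ref{tab:app} therefore treats these proportions as population values, and ignores covariates, censoring and sampling error. It compares formulas on common inputs, and its entries differ from the model-based estimates in that paper.

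\begin{table}[ht]
\centering
\caption{Bounds on $\FICE(1)$, in percentage points, from the published counts.}\label{tab:app}
\medskip
\begin{tabular}{l|cc}
Assumption & Formulas of \citet{ZOCN} & Proposition~\ref{prop:bounds}\\ \hline
None & $[-10.36,\ 14.85]$ & $[-10.36,\ 14.85]$\\
weak-ORP & $[-10.36,\ 4.49]$ & $[-10.36,\ 4.49]$\\
ios-ORP & $[-8.48,\ 3.68]$ & $[-0.15,\ 3.68]$\\
weak-ORP, and ios-ORP up to $1\%$ & not given & $[-1.38,\ 3.73]$\\
ORP & not given & $[0,\ 4.49]$\\
weak-ORP and PQD & not given & $[1.49,\ 4.32]$
\end{tabular}
\end{table}

Without covariates, the first two rows are unchanged. Under ios-ORP the sharp interval is less than a third as wide as \eqref{eq:old}. Most of this gain remains if weak-ORP is retained and $1\%$ of patients may violate ios-ORP. Under weak-ORP and PQD the effect is positive. PQD needs clinical justification, however, because frail patients may be prone to both early infection and early death, which lie at opposite ends of the scale of $Z$.

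\section{Discussion}\label{sec:disc}

For a stratum defined at a given horizon, Propositions~\ref{prop:bounds} and~\ref{prop:curve} state everything that the data and any combination of ORP-type assumptions imply about the FICE. Their proofs use only that $G$ is a lower set containing $[0,t]$. Taking $G=[0,1]$ thus gives the corresponding sharp results for the effect on infection time among the always-infected of \citet{NG}.

Two questions are left open. We have not characterized the joint identified set across different horizons $r$, beyond Proposition~\ref{prop:attain}(ii). Nor have we developed simultaneous confidence bands. These will have to allow for the change of denominator in \eqref{eq:main}, which occurs exactly where a bound crosses zero.

\appendix
\renewcommand{\thelemma}{A\arabic{lemma}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix}

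\section{Lemmas for FICE identification}

Statements about conditional quantities are made at almost every value of $\bX$. Our constructions use only countable suprema, arithmetic operations and distribution functions, so they are measurable in $\bX$.

\begin{lemma}\label{lem:reduce}
Every measurable family of couplings $Q=Q_{\bX}$ of $\mu_0$ and $\mu_1$ is the conditional law of $(Z(0),Z(1))$ under some law that satisfies consistency and conditional exchangeability and reproduces the observed distribution. The same holds for couplings of the histories $O(0),O(1)$. Under g-ORP, an admissible law exists if and only if \eqref{eq:compat} holds.
\end{lemma}

\begin{proof}
Draw $\bX$ from its observed law and $(Z(0),Z(1))$ from $Q_{\bX}$. Draw each $O(a)$ from the observed law of the history given $Z=Z(a)$, $\bX$ and $A=a$. (For a coupling of histories, draw them directly.) Assign any death time beyond $1$ to the survivors. Finally, draw $A$ from its observed law given $\bX$, independently of the potential outcomes, and define the observed outcomes by consistency. This law has the required properties.

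Condition \eqref{eq:compat} is clearly necessary. It is sufficient because the comonotone coupling gives each product of lower sets $V_0\times V_1$ the mass $\min_a\mu_a(V_a)$.
\end{proof}

Conversely, every admissible law induces such a family of couplings. We may therefore work with couplings, and mixtures of admissible couplings are admissible. For a coupling $Q$, let $\nu_0,\nu_1$ be the margins of its restriction to $G\times G$. Thus $\nu_a(B)=\Pr\{Z(a)\in B,\ ios\mid\bX\}$, and both margins have mass $\pi=\Pr(ios\mid\bX)$. Define
\[
\mathcal N_a(\pi)=\big\{\nu:\ 0\le\nu\le\mu_a|_G,\ \ \nu(G)=\pi,\ \ \nu(V_{ak})\ge\gamma_k\text{ for all }k\big\}.
\]

The next lemma shows that, once $\pi$ is fixed, g-ORP does not link the two treatments. Its construction is closely related to that of \citet[Theorem 1]{Tankov} for copulas prescribed on a decreasing set.

\begin{lemma}\label{lem:couple}
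Under \eqref{eq:compat}, a pair $(\nu_0,\nu_1)$ arises from a coupling satisfying g-ORP if and only if it belongs to $\mathcal N_0(\pi)\times\mathcal N_1(\pi)$ for some $\pi\in[\pi_L,\pi_U]$.
\end{lemma}

\begin{proof}
If $Q$ satisfies g-ORP, then $\nu_a(V_{ak})\ge Q\{(V_{0k}\cap G)\times(V_{1k}\cap G)\}\ge\gamma_k$. Also $\nu_a\le\mu_a|_G$. These inequalities give $\pi_L\le\pi\le\pi_U$, which proves necessity.

For sufficiency, let $\rho_a=\mu_a-\nu_a$, a measure of mass $1-\pi$. The triple $([0,4],[0,4],1)$ gives $\pi\ge\Psi_0+\Psi_1-1$, that is, $\rho_0(G)+\rho_1(G)\le1-\pi$. We use the following case of \citet[Theorem 3.2.3]{Nelsen}: if $y,z\ge0$ and $y+z\le1$, then
\[
(u,v)\mapsto\min\{u,\ v,\ (u-y)_++(v-z)_+\}
\]
is a copula. If $\pi<1$, couple the normalized $\rho_0,\rho_1$ by this copula, with $y=\rho_0(G)/(1-\pi)$ and $z=\rho_1(G)/(1-\pi)$, and rescale to mass $1-\pi$. If $\pi=1$, take the zero measure instead. Add the comonotone coupling of $\nu_0$ and $\nu_1$, and call the sum $Q$. It couples $\mu_0$ and $\mu_1$.

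For lower sets $V_0,V_1$, put $d_a=\mu_a(V_a\setminus G)$. Lower sets are nested, so $d_a=\{\rho_a(V_a)-\rho_a(G)\}_+$. Hence
\[
Q(V_0\times V_1)=\min\{\nu_0(V_0),\nu_1(V_1)\}+\min\{\rho_0(V_0),\ \rho_1(V_1),\ d_0+d_1\}.
\]
The second term vanishes for $V_0=V_1=G$. The restriction of $Q$ to $G\times G$ therefore has margins $\nu_0,\nu_1$.

Now take $V_a=V_{ak}$. If the second minimum equals $d_0+d_1$, then $Q(V_0\times V_1)\ge\gamma_k+d_0+d_1=c_k$. Otherwise it equals $\rho_a(V_a)<d_0+d_1$ for some $a$. Since $\rho_a(V_a)\ge d_a$, we have $d_{1-a}>0$. Hence $V_{1-a}\supset G$ and $\nu_{1-a}(V_{1-a})=\pi\ge\nu_a(V_a)$. It follows that
\[
Q(V_0\times V_1)=\nu_a(V_a)+\rho_a(V_a)=\mu_a(V_a)\ge c_k,
\]
where the last step is \eqref{eq:compat}.
\end{proof}

By \eqref{eq:compat}, $\gamma_k\le\mu_a(V_{ak}\cap G)$. Together with the triple $(\emptyset,\emptyset,0)$, this gives $w_a(\emptyset)=0$. Moreover, $w_a(G)=\pi_L$, and $0\le w_a(B')-w_a(B)\le\mu_a(B'\setminus B)$ for $B\subset B'$. Therefore
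\begin{equation}\label{eq:q}
\pi_L\le q_a(B')\le q_a(B)\le\Psi_a\qquad\text{for }B\subset B'\subset G .
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $\pi\in[\pi_L,\pi_U]$, and for Borel $B\subset G$ put
\[
\ell_a(B)=\max\{w_a(B),\ \pi-\mu_a(G\setminus B)\}=w_a(B)+\{\pi-q_a(B)\}_+ .
\]
\textup{(i)} Every $\nu\in\mathcal N_a(\pi)$ satisfies $\ell_a(B)\le\nu(B)\le\min\{\mu_a(B),\pi\}$.

\noindent\textup{(ii)} For any Borel sets $\emptyset=B_0\subset B_1\subset\dots\subset B_J=G$, some $\nu\in\mathcal N_a(\pi)$ has $\nu(B_j)=\ell_a(B_j)$ for all $j$.

\noindent\textup{(iii)} Some $\nu\in\mathcal N_a(\pi)$ has $\nu([0,t])=\ell_a([0,t])$ for all $t\le r$, and some $\nu\in\mathcal N_a(\pi)$ has $\nu([0,t])=\min\{F_a(t),\pi\}$ for all $t\le r$.
\end{lemma}

\begin{proof}
Part (i) follows from the definition of $\mathcal N_a(\pi)$. For (ii) we adapt the greedy construction of \citet{Shapley}, and drop the index $a$. We have $\ell(\emptyset)=0$, $\ell(G)=\pi$ and
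\begin{equation}\label{eq:lip}
0\le\ell(B')-\ell(B)\le\mu(B'\setminus B)\qquad\text{for }B\subset B' .
\end{equation}
The function $\ell$ is a supremum of terms $\gamma-\mu(V\setminus B)$ with lower sets $V\subset G$. For $V\subset V'$ and any $B,B'$, comparing indicator functions gives
\[
\mu(V\setminus B)+\mu(V'\setminus B')\ge\mu\{V\setminus(B\cap B')\}+\mu\{V'\setminus(B\cup B')\}.
\]
Any two lower sets are nested, so taking suprema yields
\begin{equation}\label{eq:super}
\ell(B)+\ell(B')\le\ell(B\cap B')+\ell(B\cup B').
\end{equation}

For lower sets $V$, define $\nu^j(V)=\ell\{B_{j-1}\cup(B_j\cap V)\}-\ell(B_{j-1})$. By \eqref{eq:lip}, the increments of $\nu^j$ are nonnegative and at most those of $\mu|_{B_j\setminus B_{j-1}}$. Hence $\nu^j$ extends to a measure dominated by $\mu|_{B_j\setminus B_{j-1}}$, with mass $\ell(B_j)-\ell(B_{j-1})$. The sum $\nu=\sum_j\nu^j$ satisfies $\nu\le\mu|_G$ and $\nu(B_j)=\ell(B_j)$.

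By \eqref{eq:super}, $\nu^j(V)\ge\ell(B_j\cap V)-\ell(B_{j-1}\cap V)$. Summing over $j$ gives $\nu(V)\ge\ell(G\cap V)$. In particular $\nu(V_{ak})\ge\gamma_k$, which proves (ii).

The case $J=1$ gives the first measure in (iii). For the second, define $\nu(V)=\min\{\mu(V\cap G),\pi\}$ on lower sets. This measure belongs to $\mathcal N_a(\pi)$ because $\gamma_k\le\mu(V_{ak}\cap G)$ and $\gamma_k\le\pi$.
\end{proof}

\section{Results under g-ORP}

\subsection{Proof of Proposition~\ref{prop:bounds}}

By Lemmas~\ref{lem:reduce}--\ref{lem:greedy}, the attainable functions $\pi(\bX)$ are exactly the measurable functions between $\pi_L$ and $\pi_U$. This gives the identified set of $\pi_{ios}$.

Let $N_a=\nu_a([0,t])$, so that $\FICE(t)=(\bar N_1-\bar N_0)/\bar\pi$. We use the identity
\begin{equation}\label{eq:tent}
\pi-(\pi-\alpha)_+-(\pi-\beta)_+=\min(\alpha,\beta)-\dist\big(\pi,[\min(\alpha,\beta),\max(\alpha,\beta)]\big).
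\end{equation}
By \eqref{eq:q}, $\min(F_a,q_{1-a})\le\pi_U$ and $\max(F_a,q_{1-a})\ge\pi_L$. The interval between $F_a$ and $q_{1-a}$ therefore meets $[\pi_L,\pi_U]$, and the intersection is $[p_a^-,p_a^+]$. By Lemmas~\ref{lem:couple} and~\ref{lem:greedy} and by \eqref{eq:tent}, the largest value of $N_a-N_{1-a}$ at a given $\pi\in[\pi_L,\pi_U]$ is
\begin{equation}\label{eq:profile}
\min(F_a,\pi)-w_{1-a}-(\pi-q_{1-a})_+=n_a-\dist(\pi,[p_a^-,p_a^+]).
\end{equation}
Taking $\pi=p_a^-$ shows that $|n_a|\le p_a^-$, because $N_0,N_1\in[0,\pi]$.

\emph{Part (ii).} We have $\dist(\pi,[p_a^-,p_a^+])=\max\{0,\ p_a^--\pi,\ \pi-p_a^+\}$. If $\bar\pi=s$, Jensen's inequality and \eqref{eq:profile} give
\[
\bar N_a-\bar N_{1-a}\le D_a(s):=\bar n_a-\dist(s,[\bar p_a^-,\bar p_a^+]).
\]
Equality is attained as follows. Among $\pi_L\le p_a^-\le p_a^+\le\pi_U$, choose two adjacent functions whose means enclose $s$. Let $\pi$ be their convex combination with constant weights and mean $s$, and use the measures attaining \eqref{eq:profile}. Mixing the laws obtained for $a=0$ and $a=1$ fills the interval.

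\emph{Part (i).} We maximize $D_a(s)/s$, noting that $|b_a|\le1$. If $\bar n_a>0$, then
\[
D_a(s)\le b_a\bar p_a^--b_a(\bar p_a^--s)_+\le b_as,
\]
with equality at $s=\bar p_a^->0$. If $\bar n_a\le0$, then $\bar n_a=b_a\bar p_a^+$ and
\[
D_a(s)\le b_a\bar p_a^++b_a(s-\bar p_a^+)_+\le b_as .
\]
Equality holds at $s=\bar p_a^+$ when this is positive, and at every $s$ when it is zero. Both endpoints are thus attained with $\pi_{ios}>0$. The FICE is continuous along mixtures of the two attaining laws, so all intermediate values occur.

\emph{Part (iii).} Every admissible law satisfies
\[
\bar N_a-\bar N_{1-a}\le\bar n_a,\qquad \bar N_{1-a}\ge\bar w_{1-a},\qquad \bar N_a\le\bar m_a .
\]
Both $\min(q_{1-a},\pi_U)$ and $\max(\pi_L,m_a)$ lie in $[p_a^-,p_a^+]$. With the former as $\pi$, the measures attaining \eqref{eq:profile} give equality in the first two inequalities. With the latter, they give equality in the first and third.

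For $a=1$, the first two inequalities give $\bar N_1/\bar N_0\le1+\bar n_1/\bar w_0$ when $\bar n_1\ge0$. The first and third give $\bar N_1/\bar N_0\le\bar m_1/(\bar m_1-\bar n_1)$ when $\bar n_1<0$. For $a=0$, the same pairs give the stated lower endpoints. Each denominator is an attained value of $\bar N_0\ge\bar w_0>0$. Mixtures again fill the interval. \qed

\subsection{Proof of Proposition~\ref{prop:curve}}

Let $\kappa(B,C)$ denote the minimum inside the expectation in \eqref{eq:core}. Since $\nu_0$ and $\nu_1$ have equal mass,
\[
\nu_1(C)-\nu_0(B)=\nu_0(G\setminus B)-\nu_1(G\setminus C).
\]
Applying Lemma~\ref{lem:greedy}(i) to each side gives $\nu_1(C)-\nu_0(B)\le\kappa(B,C)$. This proves necessity. For sufficiency, let $(\lambda_0,\lambda_1)$ satisfy the stated conditions.

\emph{Step 1: one law attains $\kappa$ along a chain.} Let $g_0,g_1$ be nonnegative simple functions on $G$. For $s\ge0$, put $B_s=\{g_0>s\}$ and $C_s=\{g_1>s\}$. Only finitely many distinct pairs occur. By \eqref{eq:q}, $\alpha_s=q_0(B_s)$ is nondecreasing in $s$ and $\beta_s=q_1(G\setminus C_s)$ is nonincreasing. Define
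\[
\pi=\max_s\min(\alpha_s,\beta_s),
\]
which lies in $[\pi_L,\pi_U]$ by \eqref{eq:q}. For $s'\le s$ we have $\min(\alpha_{s'},\beta_{s'})\le\alpha_s$, and for $s'\ge s$ we have $\min(\alpha_{s'},\beta_{s'})\le\beta_s$. Hence $\pi$ lies between $\alpha_s$ and $\beta_s$ for every $s$.

By Lemma~\ref{lem:greedy}(ii), choose $\nu_a\in\mathcal N_a(\pi)$ with $\nu_0(B_s)=\ell_0(B_s)$ and $\nu_1(G\setminus C_s)=\ell_1(G\setminus C_s)$ for all $s$. This pair is admissible by Lemma~\ref{lem:couple}. By \eqref{eq:tent},
\[
\nu_1(C_s)-\nu_0(B_s)=\min(\alpha_s,\beta_s)-w_0(B_s)-w_1(G\setminus C_s)=\kappa(B_s,C_s).
\]
Averaging over $\bX$, integrating over $s$ and using \eqref{eq:core}, we obtain
\begin{equation}\label{eq:sep}
\int g_1\,d\lambda_1-\int g_0\,d\lambda_0\le\int_0^\infty E\kappa(B_s,C_s)\,ds=\int g_1\,d\bar\nu_1-\int g_0\,d\bar\nu_0 .
\end{equation}
Adding one constant to both $g_0$ and $g_1$ changes neither end of \eqref{eq:sep}. So for simple $g_0,g_1$ of any sign, the left end is at most the right end for some admissible pair.

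\emph{Step 2: compactness.} Let $P_a$ be the law of $(\bX,Z(a))$. Represent $\nu_a$ by its density $\phi_a(\bX,z)\in[0,1]$ with respect to $\mu_a$. By Lemma~\ref{lem:couple}, the admissible pairs form the set $\mathcal K\subset L^2(P_0)\times L^2(P_1)$ of such densities that vanish outside $G$ and satisfy, almost surely,
\[
\int\phi_0\,d\mu_0=\int\phi_1\,d\mu_1,\qquad\int_{V_{ak}}\phi_a\,d\mu_a\ge\gamma_k\quad\text{for all }a,k .
\]
This set is bounded, convex and norm closed, and hence weakly compact. Each $\bar\nu_a(B)$ is a weakly continuous linear function on $\mathcal K$.

Fix a finite Borel partition of $G$. The vectors of masses that admissible pairs $(\bar\nu_0,\bar\nu_1)$ give to its cells form a compact convex set. By Step 1, no linear functional strictly separates the corresponding vector of $(\lambda_0,\lambda_1)$ from this set. The members of $\mathcal K$ that agree with $(\lambda_0,\lambda_1)$ on the partition therefore form a nonempty weakly closed set. Taking common refinements shows that these sets have the finite intersection property. Any point of their intersection has $\bar\nu_a=\lambda_a$ for $a=0,1$. \qed

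\subsection{Proof of Proposition~\ref{prop:attain}}

\emph{Part (i).} For $t\in\mathcal T$, the function
\[
\pi\mapsto n_1-\dist(\pi,[p_1^-,p_1^+])-\mathcal U(t)\,\pi
\]
has the unique maximizer $\pi_t$ on $[\pi_L,\pi_U]$, because $0<|\mathcal U(t)|<1$. By \eqref{eq:main}, its maximum has expectation zero. By \eqref{eq:profile}, a law attaining $\mathcal U(t)$ must therefore have $\pi=\pi_t$ almost surely. Conversely, suppose that the $\pi_t$ coincide. The measures in Lemma~\ref{lem:greedy}(iii) for this common $\pi$ attain \eqref{eq:profile} at every $t$. Exchanging the treatments gives the statement for $\mathcal L$.

\emph{Part (ii).} Under ios-ORP at all horizons, $\pi=\Psi_0(r)$ and $N_0=F_0(t)$. The estimand is then an increasing function of $E\,Q(G_r\times[0,t])$. The comonotone coupling is admissible and maximizes all these probabilities.

For the minimum we use a version of the smallest coupling under an order constraint \citep{AMZ,NW}. Put $u_k=\mu_0(V_{0k})$ and $v_k=\mu_1(V_{1k})$, so that $u_k\le v_k$ by \eqref{eq:compat}. Define
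\[
W(u,v)=\sup_k e(u,v,u_k,v_k),\qquad e(u,v,y,z)=\min(u,y)+\min(v,z)-z .
\]
For lower sets $V_0,V_1$, the $k$th implication gives $Q(V_0\times V_1)\ge\mu_0(V_0\cap V_{0k})-\mu_1(V_{1k}\setminus V_1)$. Hence every admissible coupling has $Q(V_0\times V_1)\ge W\{\mu_0(V_0),\mu_1(V_1)\}$. Also $W(u_k,v_k)\ge u_k$. It thus suffices to show that $W$ is a copula, since the coupling it defines is then admissible and minimal.

The boundary conditions follow from $u_k\le v_k$ and the two vacuous triples. For supermodularity we argue as in \citet{Topkis}. The function $e$ is supermodular on $\mathbb R^4$. So $e(u,v,u_j,v_j)+e(u',v',u_k,v_k)$ is at most the sum of the values of $e$ at the coordinatewise minimum and maximum of the two points. Further, $e$ is nondecreasing in $y$ and nonincreasing in $z$. At the minimum, we may replace $(y,z)$ by whichever of $(u_j,v_j),(u_k,v_k)$ has the smaller second coordinate, without decreasing $e$. At the maximum, we may replace it by whichever has the larger first coordinate. Taking suprema over $j$ and $k$ shows that $W$ is supermodular. \qed

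\section{Results under other assumptions (Proposition~\ref{prop:other})}

\emph{Step 1: finitely many histories and no covariates.} A coupling is a flow from histories $i$ under treatment $0$ to histories $j$ under treatment $1$, along the pairs in $R$. Let $I\times J$ be the product block. Replace its arcs by arcs $i\to\sigma$ for $i\in I$, one arc $\sigma\to\sigma'$, and arcs $\sigma'\to j$ for $j\in J$. Every coupling gives a flow in this network. Every flow gives a coupling, by matching the inflow to $\sigma$ and the outflow from $\sigma'$ independently.

Let $y_i\in\{0,1\}$ indicate infection by time $t$. Give a direct arc in $\Omega_1\times\Omega_1$ the reward $y_j-y_i$. If the product block is the one in $\Omega_1\times\Omega_1$, give $i\to\sigma$ the reward $-y_i$ and $\sigma'\to j$ the reward $y_j$. Because the margins are fixed, $\pi_{ios}$ equals a constant plus $\epsilon$ times the flow on $\sigma\to\sigma'$. Here $\epsilon=1$ for a diagonal block and $\epsilon=-1$ otherwise. Give this arc the reward $-\epsilon\theta$, and all remaining arcs the reward zero. The total reward is then the objective defining $H(\theta)$, up to a fixed multiple of $\theta$.

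A feasible flow maximizes the reward if and only if its residual network has no simple directed cycle of positive reward \citep[Theorem 9.1]{AMO}. A simple cycle has reward $m+\epsilon'\theta$, with $m$ an integer and $\epsilon'\in\{-1,0,1\}$. The sign of this number is constant for $\theta\in(0,1)$. A flow that is optimal at $\theta=1/2$ is therefore optimal on $(0,1)$, and by continuity on $[0,1]$. The same argument applies to $[-1,0]$. So $H$ is affine on both intervals.

\emph{Step 2: the general case.} Let $\mathcal C$ be the set of couplings of the laws of $(\bX,O(0))$ and $(\bX',O(1))$, where $\bX'$ is a second covariate coordinate. By Prokhorov's theorem, $\mathcal C$ is weakly compact. The mass of any Borel rectangle is continuous on $\mathcal C$. To see this, approximate the indicators of its two sides by continuous $[0,1]$-valued functions in $L^1$ of the fixed margins. The resulting error is uniform over $\mathcal C$.

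List the rectangles excluded by $R$, starting with two whose union is the excluded part of the product block. Take increasingly fine finite Borel partitions of $\mathbb R^d$ that together separate points. For $n\ge2$, let $\mathcal C_n\subset\mathcal C$ consist of the couplings that give no mass to the first $n$ rectangles and place $\bX,\bX'$ in the same cell of the $n$th partition. These sets are compact and decreasing. Their intersection consists of the couplings with $\bX=\bX'$ and $(O(0),O(1))\in R$, which are the admissible ones by Lemma~\ref{lem:reduce}. The objective is continuous, so $H(\theta)$ is attained, and the maximum $H_n(\theta)$ over $\mathcal C_n$ decreases to $H(\theta)$.

Partition the histories by the sides of the first $n$ rectangles, the set $\Omega_1$ and the event $T_1\le t$. The objective and the constraints defining $\mathcal C_n$ depend only on the resulting finite table of cell probabilities. Any table with the correct margins comes from a member of $\mathcal C$, by sampling independently within the cells. Hence $H_n$ is a sum, over covariate cells, of values of problems covered by Step 1. It is affine on $[-1,0]$ and on $[0,1]$, and so is its limit $H$.

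If $\pi_{ios}>0$ for every admissible law, compactness bounds it away from zero. Then $H$ is strictly decreasing, with $H(-1)\ge0\ge H(1)$. Its unique zero is the largest value of $\FICE(t)$, and linear interpolation gives \eqref{eq:H}.

\emph{Step 3: the condition cannot be dropped.} Take $r=1$, $0<t<1$, no covariates and seven equally likely histories under each treatment. Three histories under each treatment lie in $\Omega_1$ and are paired by $R$ in one fixed way. In two of these pairs, infection by $t$ occurs only under treatment $1$. In the third it occurs under neither treatment.

The remaining histories are $o_1,o_2\in\Omega_1$ and $e_1,e_2\in\Omega_0$ under treatment $0$, and $o_1',o_2'\in\Omega_1$ and $e_1',e_2'\in\Omega_0$ under treatment $1$. Of these, only $o_1'$ involves infection by $t$. Let $R$ allow among them exactly the pairs in the two matchings
\[
\{o_1o_1',\ o_2o_2',\ e_1e_1',\ e_2e_2'\}\qquad\text{and}\qquad\{o_1e_1',\ e_1o_2',\ o_2e_2',\ e_2o_1'\}.
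\]
Their union is a single cycle, so every admissible coupling is a mixture of the two. Hence $7H(\theta)=\max(3-5\theta,\ 2-3\theta)$. The sharp upper bound is $2/3$, whereas \eqref{eq:H} gives $3/4$. \qed

\end{document}
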